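\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[From curvature to transportation cost in one step]{From coarse Ricci curvature to non-commutative transportation cost inequalities in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao and Rouz\'e showed that positive coarse Ricci curvature of an average of $n$ conditional expectations on a von Neumann algebra implies a transportation cost inequality. We give a simpler proof, with a constant that is never larger and does not depend on $n$. We apply the inequality, with its unknown optimal constant, to the image of a state under a single conditional expectation, and then solve for the constant. The chain rule and Pinsker's inequality are each used once. A variation of the argument gives a sharp constant.
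\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a positive lower bound on the Ricci curvature forces the volume measure to concentrate. One way to express this is a transportation cost inequality, which bounds the Wasserstein distance to equilibrium by the square root of the relative entropy. The link between such inequalities and concentration was discovered by Marton \cite{Mar86}, and their relation to curvature and logarithmic Sobolev inequalities was developed by Otto and Villani \cite{OV}.

For a Markov chain on a metric space, Ollivier \cite{Oll} defined the coarse Ricci curvature to be at least $\kappa$ when one step contracts the Wasserstein $1$-distance by the factor $1-\kappa$. Together with a local condition on the transitions, this implies a transportation cost inequality for the stationary measure. That result is due to Djellout, Guillin and Wu \cite{DGW}, following earlier work of Marton \cite{Mar96}. Further proofs were given by Eldan, Lee and Lehec \cite{ELL} and by Fathi and Shu \cite{FS}.

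In the quantum setting, De Palma, Marvian, Trevisan and Lloyd \cite{DMTL} extended Marton's inequality to product states, and De Palma and Rouz\'e \cite{DR} used a curvature bound to treat high temperature commuting Gibbs states. The general implication, for an abstract transportation cost $\cT_\cB$ on a von Neumann algebra, is the theorem of Gao and Rouz\'e \cite[Theorem 4.11]{GR}. Suppose that an average $\cP=\frac1n\sum_iE_i$ of conditional expectations has curvature at least $\kappa>0$, that $\cT_\cB$ obeys the triangle inequality, and that $\cT_\cB(\rho,\rho\circ E_i)\le C\|\rho-\rho\circ E_i\|_1$ for all states $\rho$ and all $i$. Then
\begin{align}\label{eq:GR}
\cT_\cB(\rho,\rho\circ E_\cN)\le\frac{C}{1-(1-\kappa)^n}\,\sqrt{2n\,D(\rho\|\rho\circ E_\cN)}\,,
\end{align}
where $E_\cN$ is the conditional expectation onto the fixed points of $\cP$. Their proof follows the trajectory $\rho\circ\cP^j$ for $n$ steps and applies Pinsker's inequality to all $n^2$ possible updates along it. The resulting double sum is controlled by Jensen's inequality, the chain rule, convexity of the relative entropy and a telescoping argument.

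The purpose of this paper is to prove \eqref{eq:GR} by examining a single update. Let $\lambda\ge0$ be the best constant in $\lambda\,\cT_\cB^2\le 2C^2D$. By the curvature bound, some $E_i$ moves $\rho$ by a fraction $t\ge\kappa$ of its distance to equilibrium. The chain rule splits the entropy of $\rho$ into two terms. We bound the first by Pinsker's inequality and the second by the definition of $\lambda$. This gives
\[
\lambda\ge t^2+\lambda(1-t)^2
\]
for some $t\in[\kappa,1]$. Hence $\lambda\ge\kappa/(2-\kappa)$, which implies \eqref{eq:GR} for every $n$. No sum along a trajectory has to be estimated, and convexity of the relative entropy is not used.

The separate ingredients are familiar. Bounding the distance to equilibrium by the size of one jump is an observation of Ollivier \cite{Oll}. Pairing the chain rule with Pinsker's inequality is Marton's idea \cite{Mar86,Mar96}, and is also the basis of the proof in \cite{GR}. Closest in spirit to our argument is the variational approach of Fontbona, Gozlan and Jabir \cite{FGJ}, who prove transport inequalities by studying minimizers of a functional. Caputo, M\"unch and Salez \cite{CMS} also argue through extremizers, and obtain entropy contraction under a stronger curvature assumption. Here we work only with the value of an infimum, so no minimizing state is needed.

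Section \ref{sec:prelim} fixes the setting and quotes the entropy facts we use. Section \ref{sec:main} contains the proof of \eqref{eq:GR}. Section \ref{sec:sharp}, which is not needed for that proof, improves the bound to $\lambda\ge\kappa$ and shows that this is sharp.

\section{Preliminary}\label{sec:prelim}

\subsection{States and relative entropy}
Let $\cM$ be a von Neumann algebra with self-adjoint part $\cM_{\mathbb R}$. We write $\cD(\cM)$ for its normal states and $\|\cdot\|_1$ for the norm of its predual. The relative entropy $D(\rho\|\sigma)$ takes values in $[0,\infty]$, and for densities with respect to a trace $\tau$ it is given by $\tau(\rho\log\rho-\rho\log\sigma)$.

Section \ref{sec:main} relies on two standard facts, both also used in \cite{GR}. The first is Pinsker's inequality \cite[Theorem 5.5]{OP}:
\begin{align}\label{eq:pinsker}
\|\rho-\sigma\|_1^2\le 2D(\rho\|\sigma)\,.
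\end{align}
The second is the chain rule \cite[Theorem 5.15]{OP}: if $E$ is a normal conditional expectation and $\sigma\circ E=\sigma$, then
\begin{align}\label{eq:chain}
D(\rho\|\sigma)=D(\rho\|\rho\circ E)+D(\rho\circ E\|\sigma)\,.
\end{align}

\subsection{Transportation cost and curvature}
We work in the framework of \cite{GR}. A \emph{non-commutative transportation cost} is a function on pairs of normal states of the form
\[
\cT_\cB(\omega_1,\omega_2):=\sup_{(x,y)\in\cB}\,\omega_1(x)-\omega_2(y)\,,\qquad \cB\subset\cM_{\mathbb R}\times\cM_{\mathbb R}\,,
\]
which takes values in $[0,\infty]$ and vanishes when $\omega_1=\omega_2$. As a supremum of affine functions, it is convex. It need not be symmetric.

Let $E_i:\cM\to\cN_i$, $1\le i\le n$, be normal conditional expectations, and put $\cP:=\frac1n\sum_iE_i$. As in \cite[Section 4.3]{GR}, the fixed points of $\cP$ are taken to be the subalgebra $\cN=\bigcap_i\cN_i$, and $E_\cN$ is a normal conditional expectation onto $\cN$ with
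\begin{align}\label{eq:compatible}
E_\cN\circ E_i=E_i\circ E_\cN=E_\cN\qquad\text{for all } i\,.
\end{align}
This compatibility is implicit in \cite{GR}, where it is needed to apply \eqref{eq:chain} with $\sigma=\rho\circ E_\cN$. These conventions hold, for instance, whenever the $E_i$ preserve a common faithful normal state.

\begin{definition}
The triple $(\cM,\cB,\cP)$ has \emph{coarse Ricci curvature at least $\kappa$} if
\[
\cT_\cB(\omega_1\circ\cP,\omega_2\circ\cP)\le(1-\kappa)\,\cT_\cB(\omega_1,\omega_2)
\]
whenever $\omega_1\circ E_\cN=\omega_2\circ E_\cN$ and $\cT_\cB(\omega_1,\omega_2)<\infty$.
\end{definition}

A bound $\kappa>1$ would force all these costs to vanish, so we only consider $\kappa\le1$.

\section{From curvature to transportation cost}\label{sec:main}

\subsection{The one-step argument}
The outer inequality in the following statement is \cite[Theorem 4.11]{GR}.

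\begin{theorem}\label{thm:main}
Let $(\cM,\cB,\cP)$ have coarse Ricci curvature at least $\kappa\in(0,1]$. Suppose that $\cT_\cB$ obeys the triangle inequality and that, for some $C>0$,
\begin{align}\label{eq:local}
\cT_\cB(\rho,\rho\circ E_i)\le C\,\|\rho-\rho\circ E_i\|_1\qquad\text{for all }\rho\in\cD(\cM),\ 1\le i\le n\,.
\end{align}
Then every $\rho\in\cD(\cM)$ satisfies
\[
\cT_\cB(\rho,\rho\circ E_\cN)\le C\sqrt{\frac{2(2-\kappa)}{\kappa}\,D(\rho\|\rho\circ E_\cN)}\le\frac{C}{1-(1-\kappa)^n}\sqrt{2n\,D(\rho\|\rho\circ E_\cN)}\,.
\]
\end{theorem}

\begin{proof}
Write $d(\rho):=\cT_\cB(\rho,\rho\circ E_\cN)$, which is finite by Lemma \ref{lem:finite} below, and set
\[
H(\rho):=2C^2D(\rho\|\rho\circ E_\cN)\,,\qquad \lambda:=\inf_{d(\rho)>0}\frac{H(\rho)}{d(\rho)^2}\ge0\,.
\]
The first inequality says that $\lambda\ge\kappa/(2-\kappa)$, so we may assume $\lambda<\infty$.

Take a state $\rho$ with $d(\rho)>0$. Among the states $\rho\circ E_i$, let $\eta$ be one that maximizes $\cT_\cB(\rho,\eta)$. By \eqref{eq:compatible}, the state $\sigma:=\rho\circ E_\cN$ equals $\eta\circ E_\cN$ and is invariant under every $E_i$. The triangle inequality, convexity of $\cT_\cB$ and the curvature bound give
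\begin{align}\label{eq:jump}
d(\rho)\le\cT_\cB(\rho,\rho\circ\cP)+\cT_\cB(\rho\circ\cP,\sigma\circ\cP)\le\cT_\cB(\rho,\eta)+(1-\kappa)\,d(\rho)\,.
\end{align}
Thus $t:=\min\{1,\cT_\cB(\rho,\eta)/d(\rho)\}$ lies in $[\kappa,1]$, and $d(\eta)\ge(1-t)\,d(\rho)$ by the triangle inequality. Therefore
\begin{align*}
H(\rho)\overset{(1)}{=}2C^2D(\rho\|\eta)+H(\eta)\overset{(2)}{\ge}\cT_\cB(\rho,\eta)^2+\lambda\,d(\eta)^2\ge\big(t^2+\lambda(1-t)^2\big)\,d(\rho)^2\,.
\end{align*}
Here (1) is the chain rule. In (2) we used \eqref{eq:pinsker} and \eqref{eq:local} for the first term, and the definition of $\lambda$ for the second. Dividing by $d(\rho)^2$ and taking the infimum over $\rho$, we get
\[
\lambda\ge\min_{\kappa\le t\le1}\big(t^2+\lambda(1-t)^2\big)\,.
\]
At a minimizing $t$ this reads $\lambda t(2-t)\ge t^2$, so $\lambda\ge t/(2-t)\ge\kappa/(2-\kappa)$.

The second inequality only compares the constants. By Cauchy--Schwarz,
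\[
\big(1-(1-\kappa)^n\big)^2=\kappa^2\Big(\sum_{j=0}^{n-1}(1-\kappa)^j\Big)^2\le\frac{n\kappa^2}{1-(1-\kappa)^2}=\frac{n\kappa}{2-\kappa}\,.\qedhere
\]
\end{proof}

\subsection{Finiteness of the cost}
The proof in \cite{GR} subtracts a multiple of $\cT_\cB(\rho,\rho\circ E_\cN)$ from both sides of an inequality, as we did in \eqref{eq:jump}, and tacitly takes this quantity to be finite. Finiteness is immediate if $\cM$ is finite dimensional and $\cT_\cB$ is dual to a semi-norm with kernel $\cN$. To cover every case, we verify it by the usual mean ergodic argument.

\begin{lemma}\label{lem:finite}
Under the hypotheses of Theorem \ref{thm:main}, $\cT_\cB(\rho,\rho\circ E_\cN)\le2C/\kappa$ for all $\rho\in\cD(\cM)$.
\end{lemma}

\begin{proof}
Convexity and \eqref{eq:local} give $\cT_\cB(\rho,\rho\circ\cP)\le2C$. By curvature and the triangle inequality, $\cT_\cB(\rho,\rho\circ\cP^k)\le2C\sum_{j<k}(1-\kappa)^j\le 2C/\kappa$ for all $k$. So for $(x,y)\in\cB$, the averages $y_m:=\frac1m\sum_{k<m}\cP^k(y)$ satisfy $\rho(x)-\rho(y_m)\le2C/\kappa$. Let $z$ be a weak$^*$ cluster point of the bounded sequence $(y_m)$. Since $\|\cP(y_m)-y_m\|\to0$ and $E_\cN(y_m)=E_\cN(y)$, normality gives $\cP(z)=z$ and then $z=E_\cN(z)=E_\cN(y)$. Hence $\rho(x)-\rho(E_\cN(y))\le2C/\kappa$.
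\end{proof}

\section{Sharp constant and an example}\label{sec:sharp}

\subsection{From a partial update to the sharp constant}
The factor $2-\kappa$ in Theorem \ref{thm:main} disappears if we move only a short way from $\rho$ towards $\eta$. For this we need one more standard fact, Donald's identity \cite{Don} (see also \cite[Chapter 5]{OP}). For normal states $\rho,\eta,\sigma$, for $0<\eps<1$ and $\rho_\eps:=(1-\eps)\rho+\eps\eta$, it states that
\begin{align}\label{eq:donald}
(1-\eps)D(\rho\|\sigma)+\eps D(\eta\|\sigma)=D(\rho_\eps\|\sigma)+(1-\eps)D(\rho\|\rho_\eps)+\eps D(\eta\|\rho_\eps)\,.
\end{align}

\begin{theorem}\label{thm:sharp}
Under the hypotheses of Theorem \ref{thm:main}, every $\rho\in\cD(\cM)$ satisfies
\[
\cT_\cB(\rho,\rho\circ E_\cN)\le C\sqrt{\frac{2}{\kappa}\,D(\rho\|\rho\circ E_\cN)}\,.
\]
\end{theorem}

\begin{proof}
Keep $d,H,\lambda,\rho,\eta,\sigma$ from the proof of Theorem \ref{thm:main}. We must show $\lambda\ge\kappa$. Fix $0<\eps<1$ and put $\delta:=\|\rho-\eta\|_1$. Adding $\eps D(\rho\|\eta)$ to both sides of \eqref{eq:donald}, we get
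\begin{align*}
D(\rho\|\sigma)&\overset{(1)}{=}D(\rho_\eps\|\sigma)+(1-\eps)D(\rho\|\rho_\eps)+\eps D(\eta\|\rho_\eps)+\eps D(\rho\|\eta)\\
&\overset{(2)}{\ge}D(\rho_\eps\|\sigma)+\tfrac12\big((1-\eps)\eps^2+\eps(1-\eps)^2+\eps\big)\delta^2\\
&=D(\rho_\eps\|\sigma)+\tfrac12\,\eps(2-\eps)\,\delta^2\,,
\end{align*}
where (1) uses the chain rule and (2) is Pinsker's inequality.

By \eqref{eq:jump}, $s:=\min\{1,\eps\,\cT_\cB(\rho,\eta)/d(\rho)\}$ lies in $[\eps\kappa,1]$. We have $\rho_\eps\circ E_\cN=\sigma$, and $\cT_\cB(\rho,\rho_\eps)\le\eps\,\cT_\cB(\rho,\eta)$ by convexity, so $d(\rho_\eps)\ge(1-s)\,d(\rho)$. Together with \eqref{eq:local}, this gives
\[
H(\rho)\ge\eps(2-\eps)\,\cT_\cB(\rho,\eta)^2+\lambda\,d(\rho_\eps)^2\ge\Big(\frac{2-\eps}{\eps}\,s^2+\lambda(1-s)^2\Big)\,d(\rho)^2\,.
\]
Taking the infimum over $\rho$ as before, we find $s\in[\eps\kappa,1]$ with
\[
\lambda\ge\frac{2-\eps}{\eps}\cdot\frac{s}{2-s}\ge\frac{(2-\eps)\,\kappa}{2-\eps\kappa}\,.
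\]
Now let $\eps\to0$.
\end{proof}

\begin{rem}
The argument of \cite{GR}, run for about $1/\kappa$ steps instead of $n$, already gives a constant of order $C/\sqrt\kappa$. What Theorem \ref{thm:sharp} adds is the exact numerical factor. For classical chains, bounds of this type are also accessible through exchangeable pairs \cite{Cha} or transport-information inequalities \cite{FS}, and we claim no novelty for the constant in that case.
\end{rem}

\subsection{Product states}
Let $\omega=\omega_1\otimes\dots\otimes\omega_n$ be a faithful product state of $n$ qubits. Let $E_i$ be the conditional expectation whose pre-adjoint is $E_i^\dagger(X)=\omega_i\otimes\Tr_i(X)$. Then $\cN=\mathbb C1$ and $\rho\circ E_\cN=\omega$. As the cost we take the quantum Wasserstein $1$-distance of \cite{DMTL}, which is induced by the following norm on traceless self-adjoint operators:
\[
\|X\|_{W_1}:=\frac12\min\Big\{\sum_{j=1}^n\|X_j\|_1\ :\ X=\sum_{j=1}^nX_j\,,\ X_j=X_j^*\,,\ \Tr_j(X_j)=0\Big\}\,.
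\]
By duality, this distance has the form $\cT_\cB$.

Since $\Tr_i(\rho-E_i^\dagger(\rho))=0$, condition \eqref{eq:local} holds with $C=1/2$. Moreover, if $\Tr_j(X_j)=0$, then $\cP^\dagger(X_j)=\frac1n\sum_{i\ne j}E_i^\dagger(X_j)$ is again annihilated by $\Tr_j$ and has trace norm at most $(1-\frac1n)\|X_j\|_1$. So the curvature is at least $1/n$, and Theorem \ref{thm:sharp} gives
\begin{align}\label{eq:marton}
\|\rho-\omega\|_{W_1}\le\sqrt{\frac n2\,D(\rho\|\omega)}\,.
\end{align}
This is the quantum Marton inequality \cite[Theorem 2]{DMTL} with its exact constant. The bound \eqref{eq:GR} is larger here by a factor that tends to $e/(e-1)$.

Finally, let $\omega$ be maximally mixed, and let $\rho=\big(\frac{1+uZ}{2}\big)^{\otimes n}$ with $Z=\operatorname{diag}(1,-1)$ and $0<u<1$. Testing any admissible decomposition of $\rho-\omega$ against $\frac12\sum_jZ_j$ shows that $\|\rho-\omega\|_{W_1}\ge nu/2$. On the other hand, $D(\rho\|\omega)=nu^2/2+O(u^4)$. The ratio of the two sides of \eqref{eq:marton} therefore tends to $1$ as $u\to0$. Hence the constant in Theorem \ref{thm:sharp} cannot be lowered at any of the values $\kappa=1/n$.

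\begin{thebibliography}{99}

\bibitem{CMS} P.~Caputo, F.~M\"unch and J.~Salez. Entropy and curvature: beyond the Peres--Tetali conjecture. arXiv:2401.17148, 2024.

\bibitem{Cha} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields}, 138:305--321, 2007.

\bibitem{DMTL} G.~De Palma, M.~Marvian, D.~Trevisan and S.~Lloyd. The quantum Wasserstein distance of order 1. \emph{IEEE Trans. Inform. Theory}, 67:6627--6643, 2021.

\bibitem{DR} G.~De Palma and C.~Rouz\'e. Quantum concentration inequalities. \emph{Ann. Henri Poincar\'e}, 23:3391--3429, 2022.

\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.}, 32:2702--2732, 2004.

\bibitem{Don} M.~J. Donald. Further results on the relative entropy. \emph{Math. Proc. Cambridge Philos. Soc.}, 101:363--373, 1987.

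\bibitem{ELL} R.~Eldan, J.~R. Lee and J.~Lehec. Transport-entropy inequalities and curvature in discrete-space Markov chains. In \emph{A Journey Through Discrete Mathematics}, Springer, 2017. arXiv:1604.06859.

\bibitem{FS} M.~Fathi and Y.~Shu. Curvature and transport inequalities for Markov chains in discrete spaces. \emph{Bernoulli}, 24:672--698, 2018.

\bibitem{FGJ} J.~Fontbona, N.~Gozlan and J.-F. Jabir. A variational approach to some transport inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53, 2017. arXiv:1508.07642.

\bibitem{GR} L.~Gao and C.~Rouz\'e. Ricci curvature of quantum channels on non-commutative transportation metric spaces. arXiv:2108.10609, 2021. Published as: Coarse Ricci curvature of quantum channels, \emph{J. Funct. Anal.}, 286, 2024. Numbering refers to the arXiv version.

\bibitem{Mar86} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

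\bibitem{Mar96} K.~Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.}, 24:857--866, 1996.

\bibitem{OP} M.~Ohya and D.~Petz. \emph{Quantum Entropy and Its Use}. Springer, 2004.

\bibitem{Oll} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.}, 256:810--864, 2009.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173:361--400, 2000.

\end{thebibliography}

\end{document}
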